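# One unit root in a second-order moving average: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis and Song found the local limit of the Gaussian profile likelihood of an MA(2) process with one unit root, and deduced the limit laws of likelihood estimators. Their proof rests on functional limit theorems for stochastic integrals. We give a simpler proof of the whole theorem, for i.i.d. noise with finite variance. The MA(2) likelihood is exactly an MA(1) likelihood, which is diagonal in a cosine basis, plus a rank-one correction. The correction is asymptotically free of the parameters, and one application of the martingale central limit theorem then gives the limit. The equality of the two forms of the limit and the uniqueness of its maximizer are also proved directly.

*AMS subject classification:* 62M10. *Key words:* unit roots, moving average, profile likelihood.

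## 1. Introduction

This paper concerns Gaussian likelihood estimation for moving averages with a root on the unit circle. Throughout, $\{Z_t\}$ is i.i.d. with mean zero and variance $0<\sigma_0^2<\infty$, and $B$ is the backward shift. The basic example is the MA(1) model $X_t=(1-\theta_0B)Z_t$. For $|\theta_0|<1$, the maximum likelihood estimator is asymptotically normal at rate $\sqrt n$. For $\theta_0=1$, the rate is $n$, and the estimator equals 1 with a probability that does not vanish; see Anderson and Takemura [2] and Tanaka [15]. Using the eigenvectors of the MA(1) covariance matrix, Davis and Dunsmuir [7] showed that twice the profile log-likelihood ratio at $\theta=1+\beta/n$ converges to

$$
S(\beta)=\sum_{k=1}^\infty\bigl\{w_k\xi_k^2+\log(1-w_k)\bigr\},\qquad w_k=w_k(\beta)=\frac{\beta^2}{\beta^2+\pi^2k^2},\tag{1.1}
$$

where the $\xi_k$ are independent $\mathrm N(0,1)$ variables.

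Davis and Song [9], who write $Z_0(\beta)$ for $S(\beta)$, treated the MA(2) model

$$
X_t=Z_t+c_1Z_{t-1}+c_2Z_{t-2}.\tag{1.2}
$$

Their main case is

$$
X_t=(1-B)(1-\alpha_0B)Z_t,\qquad |\alpha_0|<1.\tag{1.3}
$$

Let $L_n(\beta,\gamma)$ be the Gaussian profile log-likelihood of $X_1,\dots,X_n$ for the polynomial $(1-\theta B)(1-\alpha B)$, where

$$
\theta=1+\beta/n,\qquad \alpha=\alpha_0+\gamma/\sqrt n,\qquad \theta,\alpha\in[-1,1].
$$

Put $v=1/(1-\alpha_0^2)$, and let $N\sim\mathrm N(0,v)$ be independent of the $\xi_k$. Theorem 3.1 of [9] asserts that

$$
L_n(\beta,\gamma)-L_n(0,0)\xrightarrow{d}L^*(\beta,\gamma):=-\gamma N-\tfrac12\gamma^2v+\tfrac12S(\beta).\tag{1.4}
$$

As in [9], this means weak convergence in $C(\mathbb K)$ for every compact $\mathbb K\subset(-\infty,0]\times\mathbb R$. The theorem also expresses $\frac12S$ through stochastic integrals and provides local maximizers of $L_n$ that converge to the maximizer of $L^*$. Finally, when (1.2) has at most one unit root, it gives

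$$
\sqrt n\begin{pmatrix}\hat c_1-c_1\\ \hat c_2-c_2\end{pmatrix}\xrightarrow{d}\mathrm N\left(0,\begin{bmatrix}1-c_2^2&c_1(1-c_2)\\ c_1(1-c_2)&1-c_2^2\end{bmatrix}\right).\tag{1.5}
$$

In related work, McCabe and Leybourne [13] studied estimation of Gaussian ARMA models with an MA unit root, and Améndola and Riffo [1] studied the MA(2) likelihood equations at fixed sample size. We know of no proof of the theorem other than that in [9].

That proof adjoins two initial values as parameters, splits each residual into four parts, and analyzes the resulting linear, square and cross terms. It uses the functional convergence of stochastic integrals developed in a companion paper [10], together with a theorem of Chan and Wei [5]. The initial values must then be integrated out, and the identification of the limit with (1.1) is quoted from [10].

We use none of these results. Our starting point is that one additional value turns an MA(2) sample into an MA(1) sample. The MA(1) eigenvectors therefore suffice, up to a rank-one correction, and the random errors can be bounded by the triangle inequality and second moments. The diagonalization and the truncation of the resulting series come from [2, 7]. Eliminating presample values is a classical way to compute MA likelihoods; see Osborn [14]. A reduction to MA(1) is suggested informally, for known $\alpha_0$, in Remark 3.5 of [9]. Our contribution is to make the reduction exact and uniform in the unknown $\alpha$.

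Section 2 derives an exact formula for the likelihood, and Section 3 deduces (1.4). Section 4 treats the stochastic integral form of the limit and its maximizer. Section 5 constructs the estimators and collects the results in Theorem 5.1.

## 2. MA(2) likelihood in the cosine basis

Let $\mathbf X=(X_1,\dots,X_n)'$ follow (1.3), and let $\Gamma$ be the covariance matrix of the fitted model with unit noise variance. Up to a constant,

$$
-2L_n=n\log(\mathbf X'\Gamma^{-1}\mathbf X)+\log\det\Gamma.\tag{2.1}
$$

We ignore the event $\mathbf X=0$, whose probability tends to zero. Multiplying $\Gamma$ by a positive scalar does not change (2.1). Rescaling the data only adds a constant, so we take $\sigma_0=1$.

Fix $0<\theta\le1$ and $|\alpha|<1$, and put $m=n+2$. Define $D:\mathbb R^m\to\mathbb R^{m-1}$ and $A:\mathbb R^{m-1}\to\mathbb R^n$ by

$$
(Dx)_i=x_{i+1}-x_i,\qquad (Ay)_i=y_{i+1}-\alpha y_i.
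$$

The covariance matrix of $m-1$ consecutive values of $(1-\theta B)Z_t$ has $1+\theta^2$ on the diagonal and $-\theta$ next to it. It thus equals $\theta T$, where

$$
T=DD'+\rho I,\qquad \rho=(1-\theta)^2/\theta.
$$

Hence $\Gamma=\theta ATA'$, and we may replace $\Gamma$ by $ATA'$ in (2.1).

### 2.1. The MA(1) part

Let $f_0=1$ and $f_k(t)=\sqrt2\cos\pi kt$ for $k\ge1$. For $0\le k<m$, set

$$
\mathbf f_k=m^{-1/2}\Bigl(f_k\bigl(\tfrac{i-1/2}{m}\bigr)\Bigr)_{i=1}^m,\qquad \lambda_k=4\sin^2\frac{\pi k}{2m}.
$$

The $\mathbf f_k$ form the orthonormal discrete cosine basis, and $D'D\mathbf f_k=\lambda_k\mathbf f_k$ by the addition formula. Thus $D\mathbf f_0=0$ and $TD\mathbf f_k=(\lambda_k+\rho)D\mathbf f_k$. With $w_{n0}=1$ and $w_{nk}=\rho/(\rho+\lambda_k)$ for $k\ge1$, this gives

$$
\det T=\prod_{k=1}^{m-1}\frac{\lambda_k}{1-w_{nk}},\qquad D'T^{-1}D=I-K,\qquad K:=\sum_{k=0}^{m-1}w_{nk}\mathbf f_k\mathbf f_k'.\tag{2.2}
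$$

### 2.2. The rank-one correction

For a positive definite matrix $\Sigma$ and a vector $x$, let $\Sigma_-$ and $x_-$ be obtained by deleting the first coordinate. The partitioned inverse formulas state that

$$
\det\Sigma_-=(\Sigma^{-1})_{11}\det\Sigma,\qquad x_-'\Sigma_-^{-1}x_-=x'\Sigma^{-1}x-\frac{(\Sigma^{-1}x)_1^2}{(\Sigma^{-1})_{11}}.
$$

Form $\bar A$ by placing the row $(1,0,\dots,0)$ on top of $A$. Then $\det\bar A=1$, and the first column of $\bar A^{-1}$ is $a=(1,\alpha,\dots,\alpha^{m-2})'$. Taking $\Sigma=\bar AT\bar A'$ and $x=\bar Ay$, we obtain, for any $y$ with $Ay=\mathbf X$,

$$
\det(ATA')=(a'T^{-1}a)\det T,\qquad \mathbf X'(ATA')^{-1}\mathbf X=y'T^{-1}y-\frac{(a'T^{-1}y)^2}{a'T^{-1}a}.\tag{2.3}
$$

To use (2.2), we write $a$ and $y$ as differences. First,

$$
a=\frac{D\mathbf g}{\alpha-1},\qquad \mathbf g=(1,\alpha,\dots,\alpha^{m-1})'.
$$

Next, let $\mathbf Z_j=(Z_{-1-j},\dots,Z_{n-j})'$ and $\mathbf Z=\mathbf Z_0$, and put

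$$
\mathbf e=\mathbf Z+(\alpha-\alpha_0)\mathbf R_\alpha,\qquad \mathbf R_\alpha=\sum_{j=0}^\infty\alpha^j\mathbf Z_{j+1}.\tag{2.4}
$$

The entries of $\mathbf e$ are $(1-\alpha B)^{-1}(1-\alpha_0B)Z_t$ for $-1\le t\le n$. By (1.3), $AD\mathbf e=\mathbf X$, so we may take $y=D\mathbf e$. Substituting (2.2) and (2.3) into (2.1) gives, up to a constant depending only on $n$,

$$
-2L_n=n\log Q-\sum_{k=1}^{m-1}\log(1-w_{nk})+\log\frac{\mathbf g'(I-K)\mathbf g}{(1-\alpha)^2},\tag{2.5}
$$

where

$$
Q=|\mathbf e|^2-\mathbf e'K\mathbf e-\frac{\{\mathbf g'(I-K)\mathbf e\}^2}{\mathbf g'(I-K)\mathbf g}\tag{2.6}
$$

and $|\cdot|$ is the Euclidean norm.

## 3. MA(2) with one unit root

Fix $M$ and let $(\beta,\gamma)$ range over $\mathbb K_M=[-M,0]\times[-M,M]$. In this section, suprema are taken over $\mathbb K_M$, all limits and order symbols are uniform on $\mathbb K_M$, and $C$ denotes constants depending only on $M$ and $\alpha_0$. We take $n$ so large that $\theta\ge\frac12$ and $|\alpha|\le(1+|\alpha_0|)/2$.

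### 3.1. Expansion of the likelihood

We have $m^2\rho\to\beta^2$ and $\lambda_k\ge4k^2/m^2$, and $m^2\lambda_k\to\pi^2k^2$ for fixed $k$. Hence, for $k\ge1$,

$$
0\le w_{nk}\le-\log(1-w_{nk})\le\frac{\rho}{\lambda_k}\le\frac C{k^2},\qquad w_{nk}\to w_k(\beta).\tag{3.1}
$$

By the Cauchy–Schwarz inequality, $K$ is therefore controlled by a norm that does not involve the parameters:

$$
|x'Ky|\le C\|x\|\,\|y\|,\qquad \|x\|^2:=\sum_{k=0}^{m-1}\frac{(\mathbf f_k'x)^2}{(1+k)^2}.\tag{3.2}
$$

The variables $Z_t$ are orthonormal, and so are the products $Z_tZ_{t-j-1}$ for each fixed $j\ge0$. Taking second moments gives

$$
E|\mathbf Z_j|\le\sqrt m,\qquad E|\mathbf Z'\mathbf Z_{j+1}|\le\sqrt m,\qquad E|\mathbf f_k'\mathbf Z_j|\le1,\qquad E\|\mathbf Z_j\|\le C.\tag{3.3}
$$

Also $\sum_j\sup|\alpha|^j\le C$, and $\delta_n:=\sum_j\sup|\alpha^j-\alpha_0^j|\to0$ by dominated convergence. Write $\mathbf R$ and $\mathbf g_0$ for $\mathbf R_\alpha$ and $\mathbf g$ at $\alpha=\alpha_0$. Applying the triangle inequality term by term in (2.4), we get

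$$
\begin{aligned}
E\sup|\mathbf R_\alpha-\mathbf R|&\le\delta_n\sqrt m,&\qquad E\sup|\mathbf Z'(\mathbf R_\alpha-\mathbf R)|&\le\delta_n\sqrt m,\\
E\sup\|\mathbf e-\mathbf Z\|&\le C/\sqrt n,& E\sup|\mathbf g'\mathbf e-\mathbf g_0'\mathbf Z|&\le C/\sqrt n+\delta_n.
\end{aligned}\tag{3.4}
$$

We now take the three terms of (2.6) in turn.

The entries $R_t=\sum_{j\ge0}\alpha_0^jZ_{t-1-j}$ of $\mathbf R$ have variance $v$, so $|\mathbf R|^2/n\to v$ a.s. by the ergodic theorem. Put $N_n=\mathbf Z'\mathbf R/\sqrt n$, which is $O_p(1)$ by (3.3). The first line of (3.4) gives

$$
|\mathbf e|^2=|\mathbf Z|^2+2\gamma N_n+\gamma^2v+o_p(1).
$$

For the second term, put $\xi_{nk}=\mathbf f_k'\mathbf Z$. Since $\|\mathbf Z\|=O_p(1)$ and $\|\mathbf e-\mathbf Z\|=o_p(1)$, (3.2) gives

$$
\mathbf e'K\mathbf e=\mathbf Z'K\mathbf Z+o_p(1),\qquad \mathbf Z'K\mathbf Z=\xi_{n0}^2+\sum_{k=1}^{m-1}w_{nk}\xi_{nk}^2=O_p(1).
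$$

For the third term, the entries of each $\mathbf f_k$ are bounded by $\sqrt{2/m}$, so $\|\mathbf g\|\le C/\sqrt n$. By (3.2), $\mathbf g'K\mathbf g\to0$ and $\mathbf g'K\mathbf e=o_p(1)$. As $|\mathbf g|^2\to v$, we obtain

$$
\mathbf g'(I-K)\mathbf g\to v,\qquad \mathbf g'(I-K)\mathbf e=\mathbf g_0'\mathbf Z+o_p(1),\qquad \mathbf g_0'\mathbf Z=O_p(1).\tag{3.5}
$$

Together these yield

$$
Q=Q_0+2\gamma N_n+\gamma^2v-\sum_{k=1}^{m-1}w_{nk}\xi_{nk}^2+o_p(1),
$$

where $Q_0=|\mathbf Z|^2-\xi_{n0}^2-(\mathbf g_0'\mathbf Z)^2/v$ is free of $(\beta,\gamma)$. Since $Q_0/n\xrightarrow{p}1$ and $Q-Q_0=O_p(1)$,

$$
n\log Q=n\log Q_0+(Q-Q_0)+o_p(1).
$$

The last term of (2.5) tends to a constant by (3.5). Subtracting the value at $(0,0)$, where $w_{nk}=0$ for $k\ge1$, we arrive at

$$
L_n(\beta,\gamma)-L_n(0,0)=-\gamma N_n-\tfrac12\gamma^2v+\tfrac12\sum_{k=1}^{m-1}\bigl\{w_{nk}\xi_{nk}^2+\log(1-w_{nk})\bigr\}+o_p(1).\tag{3.6}
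$$

### 3.2. Weak convergence

We claim that, for every fixed $J$,

$$
(N_n,\xi_{n1},\dots,\xi_{nJ})\xrightarrow{d}(N,\xi_1,\dots,\xi_J).\tag{3.7}
$$

We use the martingale central limit theorem (Hall and Heyde [11], Corollary 3.1). It states that the row sums of a square-integrable martingale difference array converge in law to $\mathrm N(0,\tau^2)$ if the summed conditional variances converge in probability to the constant $\tau^2$ and the conditional Lindeberg condition holds.

A linear combination of the variables on the left of (3.7) has the form

$$
\sum_{t=-1}^nb_tZ_t,\qquad \mathbf b=(b_t)=u_0\mathbf R/\sqrt n+\sum_{k=1}^Ju_k\mathbf f_k,
$$

and $b_t$ depends only on $Z_{t-1},Z_{t-2},\dots$. Since $E|\mathbf f_k'\mathbf R|\le C$ by (3.3), the summed conditional variance satisfies

$$
|\mathbf b|^2\xrightarrow{p}u_0^2v+\sum_{k=1}^Ju_k^2.
$$

The $R_t^2$ are identically distributed and integrable, so

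$$
P\bigl(\max_t|R_t|>\varepsilon\sqrt n\bigr)\le mP(R_0^2>\varepsilon^2n)\to0.
$$

Hence $\max_t|b_t|\xrightarrow{p}0$. With $\psi(x)=E[Z_1^2\mathbf 1\{|Z_1|>x\}]$, the conditional Lindeberg sum is at most $|\mathbf b|^2\psi(\varepsilon/\max_t|b_t|)$, which tends to zero in probability. This proves (3.7).

Now truncate the sums in (3.6) and (1.1) at $k=J$. By (3.1), (3.7) and the continuous mapping theorem, the truncated processes converge in $C(\mathbb K_M)$. By (3.1) and $E\xi_{nk}^2=E\xi_k^2=1$, each discarded tail has expected supremum norm at most $C/J$, uniformly in $n$. Letting $J\to\infty$ proves (1.4) (Billingsley [3], Theorem 3.2). The same bound shows that the series (1.1) converges locally uniformly a.s., so $S$ is continuous.

## 4. The limiting process

Euler's product $\sinh\beta/\beta=\prod_{k\ge1}(1+\beta^2/(\pi^2k^2))$ turns (1.1) into

$$
S(\beta)=\sum_{k=1}^\infty w_k\xi_k^2-\log\frac{\sinh\beta}{\beta}.\tag{4.1}
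$$

### 4.1. The stochastic integral form

Let $W$ be a standard Brownian motion independent of $N$. The second form of the limit in [9] is

$$
U^*(\beta)=\log\int_{\mathbb R}e^{-U(\beta,\eta)/2}\,d\eta-\log\int_{\mathbb R}e^{-U(0,\eta)/2}\,d\eta,\tag{4.2}
$$

where

$$
U(\beta,\eta)=2\int_0^1h_\eta\,dW+\int_0^1h_\eta^2\,dt,\qquad h_\eta(t)=\eta e^{\beta t}+\beta\int_0^te^{\beta(t-s)}\,dW(s).
$$

Realize the independent normal variables as $\xi_k=\int_0^1f_k\,dW$ for $k\ge0$, and put $w_0=1$. We show that $U^*(\beta)=\frac12S(\beta)$ a.s. by completing the square in $\eta$. Both sides vanish at $\beta=0$, so fix $\beta<0$.

The process $h_\eta$ solves $dh=\beta(h\,dt+dW)$ with $h(0)=\eta$. Itô's formula for $h_\eta^2$ gives

$$
U(\beta,\eta)=\langle h_\eta,h_\eta\rangle-\beta,\qquad \langle x,y\rangle:=\frac{x(1)y(1)-x(0)y(0)}{\beta}-\int_0^1xy\,dt.\tag{4.3}
$$

Both sides are polynomials in $\eta$, so a.s. this holds for all $\eta$ at once. The rest of the calculation is pathwise.

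Define

$$
p(t)=\sum_{k=0}^\infty w_k\xi_kf_k(t),\qquad q(t)=\int_0^tp(s)\,ds-W(t).
$$

The series converges uniformly a.s., and $q(0)=q(1)=0$. For $k\ge1$, integration by parts gives the sine coefficients of $q$:

$$
\int_0^1q(t)\sqrt2\sin(\pi kt)\,dt=\frac1{\pi k}\int_0^1f_k\,dq=\frac{(w_k-1)\xi_k}{\pi k}=-\frac{\pi k\,w_k\xi_k}{\beta^2}.\tag{4.4}
$$

Integrating the sine series term by term yields $\beta^2\int_0^tq\,ds=p(t)-p(0)$, that is, $p'=\beta^2q$. It follows that $h=-p-\beta q$ also solves $dh=\beta(h\,dt+dW)$. Therefore

$$
h_\eta=h+\{\eta-h(0)\}e^{\beta t}.
$$

Now $h=-p$ at both endpoints, while

$$
he^{\beta t}=-(pe^{\beta t})'/\beta,\qquad h^2=p^2+\beta^2q^2+(p^2)'/\beta.
$$

The first identity gives $\langle h,e^{\beta t}\rangle=0$. The second, with Parseval's identity and (4.4), gives

$$
\langle h,h\rangle=-\int_0^1(p^2+\beta^2q^2)\,dt=-\sum_{k=0}^\infty\Bigl(1+\frac{\pi^2k^2}{\beta^2}\Bigr)w_k^2\xi_k^2=-\sum_{k=0}^\infty w_k\xi_k^2.
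$$

Finally, $\langle e^{\beta t},e^{\beta t}\rangle=e^\beta\sinh\beta/\beta$. Thus (4.3) becomes

$$
U(\beta,\eta)=-\beta-\sum_{k=0}^\infty w_k\xi_k^2+e^\beta\,\frac{\sinh\beta}{\beta}\,\{\eta-h(0)\}^2.
$$

Directly from the definition, $U(0,\eta)=-\xi_0^2+(\eta+\xi_0)^2$. Evaluating the two Gaussian integrals in (4.2) and comparing with (4.1), we obtain

$$
U^*(\beta)=\tfrac12S(\beta)\quad\text{a.s.}\tag{4.5}
$$

So $\frac12S$ is the continuous version of $U^*$.

### 4.2. The maximizer

By the strong law, $V=\sup_{j\ge0}\sum_{k=1}^j(\xi_k^2-\frac32)$ is finite a.s. The weights $w_k\in[0,1]$ decrease in $k$, so summation by parts gives $\sum_{k\ge1}w_k(\xi_k^2-\frac32)\le V$. Moreover,

$$
\sum_{k\ge1}w_k\le\int_0^\infty\frac{\beta^2\,dx}{\beta^2+\pi^2x^2}=\frac{|\beta|}2.
$$

Hence

$$
S(\beta)\le V+\tfrac34|\beta|-\log\frac{\sinh\beta}{\beta}\to-\infty\qquad\text{as }\beta\to-\infty,
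$$

and $S$ attains its maximum on $(-\infty,0]$.

For uniqueness we use a standard perturbation argument; see Cox [6] for general results of this kind. Let $I$ be $(-\infty,0]$ or $[-M,0]$. Condition on $\xi_2,\xi_3,\dots$ and write $S(\beta)=\xi_1^2w_1(\beta)+F(\beta)$. The function

$$
H(x)=\max_{\beta\in I}\{xw_1(\beta)+F(\beta)\}
$$

is finite and convex, so it is differentiable outside a countable set. If $\beta$ attains the maximum at $x$, then $w_1(\beta)$ is a subgradient of $H$ at $x$. Since $w_1$ is injective on $I$, the maximizer is unique whenever $H'(x)$ exists. The law of $\xi_1^2$ has no atoms, so $S$ has a unique maximizer on $I$ a.s.

The part of $L^*$ involving $\gamma$ is a strictly concave quadratic. Thus $L^*$ has a.s. a unique maximizer on $\mathbb K_M$ for each integer $M$. It also has a unique global maximizer $(\tilde\beta,\tilde\gamma)$, with

$$
\tilde\gamma=-N/v\sim\mathrm N(0,1-\alpha_0^2).\tag{4.6}
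$$

## 5. The estimators

Suppose that $1+c_1z+c_2z^2$ has no zero in the open unit disc and at most one zero, counted with multiplicity, on the unit circle. Nonreal zeros occur in conjugate pairs, so there are three cases.

### 5.1. Case 1: a root at $1$

Let $\hat\tau_{n,M}$ be the lexicographically smallest maximizer of $L_n$ on $\mathbb K_M$. As a map on $C(\mathbb K_M)$, this selection is continuous at every function with a unique maximizer. By (1.4) and Section 4.2, $\hat\tau_{n,M}$ converges in law to the maximizer of $L^*$ on $\mathbb K_M$, which a.s. equals $(\tilde\beta,\tilde\gamma)$ for all large $M$. Weak convergence is metrizable, so we can choose $M_n\to\infty$ slowly enough that

$$
(\hat\beta_n,\hat\gamma_n):=\hat\tau_{n,M_n}\xrightarrow{d}(\tilde\beta,\tilde\gamma).\tag{5.1}
$$

By tightness, $|\hat\beta_n|<M_n$ and $|\hat\gamma_n|<M_n$ with probability tending to one. On this event, $(\hat\beta_n,\hat\gamma_n)$ is a local maximizer of $L_n$. Off this event, replace it by a maximizer over $\theta,\alpha\in[-1,1]$, which does not affect (5.1). This is the usual passage to local maximizers; compare Davis, Knight and Liu [8].

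Let $\hat\theta,\hat\alpha$ correspond to $\hat\beta_n,\hat\gamma_n$, and set $\hat c_1=-\hat\theta-\hat\alpha$ and $\hat c_2=\hat\theta\hat\alpha$. Since $\hat\theta-1=O_p(1/n)$,

$$
\sqrt n(\hat c_1-c_1,\ \hat c_2-c_2)=(-\hat\gamma_n,\ \hat\gamma_n)+o_p(1).
$$

Here $1-c_2^2=1-\alpha_0^2$ and $c_1(1-c_2)=-(1-\alpha_0^2)$, so (1.5) follows from (4.6).

### 5.2. Case 2: a root at $-1$

If $X_t=(1+B)(1-\alpha_0B)Z_t$, then

$$
(-1)^tX_t=(1-B)(1+\alpha_0B)Z_t^*,\qquad Z_t^*=(-1)^tZ_t.
$$

The likelihood of the new data at $(-c_1,c_2)$ equals that of the original data at $(c_1,c_2)$, because the two covariance matrices are conjugate under $\operatorname{diag}((-1)^t)$.

The $Z_t^*$ need not be identically distributed. However, Section 3 used only that the noise is independent with mean zero and variance one, and that $\{Z_t^2\}$ and $\{R_t^2\}$ are stationary and ergodic. Replacing $(Z_t,\alpha_0)$ by $(Z_t^*,-\alpha_0)$ turns $R_t$ into $(-1)^{t-1}R_t$ and preserves all these properties. Case 1 therefore applies to the new data, and changing the sign of the first estimated coefficient gives (1.5).

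### 5.3. Case 3: no unit root

This is the classical invertible case, which we quote, as does [9]. If $1+c_1z+c_2z^2\neq0$ for $|z|\le1$ and the noise is i.i.d. with mean zero and finite positive variance, the Gaussian maximum likelihood estimator satisfies (1.5). See Hannan [12], Brockwell and Davis [4], Sections 8.8 and 10.8, or Yao and Brockwell [16].

Combining Section 3, (4.5), (5.1) and the three cases above, we have proved the following.

**Theorem 5.1** (Davis and Song [9], Theorem 3.1). *Let $\{X_t\}$ follow (1.2), with i.i.d. noise of mean zero and finite positive variance.*

*(i) Under (1.3),*

$$
L_n(\beta,\gamma)-L_n(0,0)\xrightarrow{d}-\gamma N-\frac{\gamma^2}2\operatorname{var}(N)+U^*(\beta)\quad\text{on }C((-\infty,0]\times\mathbb R),
$$

*where $N\sim\mathrm N(0,1/(1-\alpha_0^2))$ is independent of the process $U^*$ in (4.2). The processes $U^*$ and $\frac12S$ have the same law.*

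*(ii) This limit has a.s. a unique global maximizer $(\tilde\beta,\tilde\gamma)$, and there are local maximizers $(\hat\beta_n,\hat\gamma_n)$ of $L_n$ that converge to it in distribution.*

*(iii) If the moving average polynomial has no zero in the open unit disc and at most one on the unit circle, then the estimators $\hat c_1,\hat c_2$ above satisfy (1.5).*

**Remark 5.2.** The two roots separate in the limit because $K$ gives appreciable weight only to the first few cosines. At these frequencies, a change of order $n^{-1/2}$ in $\alpha$ is negligible. So is the vector $\mathbf g$, which is concentrated at the start of the sample.

**Remark 5.3.** As in [9], the estimators in the unit root cases are local maximizers. Convergence of the global maximizer of $L_n$ is conjectured in Remark 3.2 of [9]. It is not part of their theorem and is not claimed here.
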